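\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\bC{{\mathbf C}}
\def\bP{{\mathbf P}}
\def\bZ{{\mathbf Z}}
\def\cO{{\mathcal O}}
\def\tC{\widetilde{C}}
\def\Sing{{\rm Sing}\,}
\def\Ker{{\rm Ker}\,}
\def\Im{{\rm Im}\,}
\def\rk{{\rm rk}\,}
\def\one{{\mathbf 1}}

\begin{document}
\title[Smooth parts of surfaces with few singularities]
{Fundamental groups of the smooth parts\\
of surfaces in $\bP^3$ with few singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a surface of degree $d$ in $\bP^3$ with rational double points, we
bound the order of the topological fundamental group of the smooth part
in terms of $d$ and the singularities. This group is finite if the total
Milnor number is less than $4d(d-1)/3$. It is trivial if the total Milnor
number is less than $d(d-2)$ for $d$ even, or less than $(d-1)^2$ for $d$
odd, and these two bounds are optimal in every degree. The proof uses a
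version of Castelnuovo's inequality which applies also to infinite covers.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $S\subset\bP^3$ be a complex surface of degree $d\ge3$ with isolated
singularities, and $U=S\setminus\Sing S$. The surface $S$ is simply
connected, but $U$ need not be: $\pi_1(U)$ has order 2 for the Cayley
cubic, and is infinite for a Kummer quartic. Dimca [8] studied these
groups in response to questions of Ciliberto, and described the search for
a general method of computing them as a major open question. A first
problem is to decide how singular $S$ can be while $\pi_1(U)$ is forced to
be trivial, or finite.

We assume throughout that {\it the singularities of $S$ are rational double
points}. For $d=3$ the group has order at most 3, see [8]. For $d=4$ it is
finite unless $S$ is a quotient of a torus. This was conjectured by Keum
and Zhang [14], and proved by Campana [5] with Ricci-flat metrics, after
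partial results in [7], [21]. For $d\ge5$ the surface is of general type,
and such methods do not apply. The bounds known to us then concern only
cyclic covers in small degree: double covers branched at nodes for $d\le8$
and $d=10$ (see [3], [9], [13]), and triple covers branched at cusps for
$d\le6$ (see [2] and the work of Tan quoted there).

For $x\in\Sing S$, let $\mu_x$ be the Milnor number and $\pi_x$ the local
fundamental group. Set
$$
\delta_x=\mu_x+1-1/|\pi_x|,\qquad
\delta(S)=\sum_{x\in\Sing S}\delta_x.
$$
Thus $\delta_x=3/2$ for a node, and $\delta_x=8/3$ for a cusp $A_2$. Our
main result is the following.

\medskip\noindent
{\bf Theorem~1.} {\it If $\delta(S)<2d(d-1)$, then $\pi_1(U)$ is finite,
and
$$
|\pi_1(U)|\le\frac{2d(d-1)}{2d(d-1)-\delta(S)}.
$$
}

\medskip
Here $\pi_1$ is the topological fundamental group, which is not assumed to
be residually finite. For $d=4$ the hypothesis says that the orbifold Euler
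number $24-\delta(S)$ is positive, and we recover Campana's finiteness
theorem for quartics. For each $d$ there is a surface with
$\pi_1(U)=\bZ/d\bZ$ satisfying the hypothesis, see (4.6)(iii). For simple
connectedness we get the exact bound:

\medskip\noindent
{\bf Theorem~2.} {\it If $\delta(S)<6\,[(d-1)^2/4]$, then $U$ is simply
connected. For every $d\ge3$ there is a nodal surface with
$\delta(S)=6\,[(d-1)^2/4]$ and $\pi_1(U)=\bZ/2\bZ$.}

\medskip
Since $\delta_x\le3\mu_x/2$ with equality for nodes, these theorems imply

\medskip\noindent
{\bf Corollary~1.} {\it Let $\mu=\sum_x\mu_x$. Then $\pi_1(U)$ is finite if
$\mu<4d(d-1)/3$. It is trivial if $\mu<d(d-2)$ for $d$ even, or
$\mu<(d-1)^2$ for $d$ odd. The last two bounds are optimal.}

\medskip
The last two numbers are those which Endra\ss\ [9] expected to be the
minimal cardinalities of strictly even sets of nodes, that is, of branch
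sets of double covers. Corollary~1 says that below them there is no
connected cover of any kind, whether abelian or not, and finite or not.
The theorems extend to hypersurfaces of higher dimension, see (4.7)(i).

Under the hypothesis of Theorem~2, Theorem~1 leaves only groups of order
at most 3. These are treated by the following.

\medskip\noindent
{\bf Theorem~3.} {\it Let $p=2$ or $3$, and $e=[(d-3)/p]+1$. Assume that
$U$ has a connected cyclic cover of degree $p$, and let
$\Sigma\subset\Sing S$ be its branch set. Then
$$
\sum_{x\in\Sigma}\delta_x\ge12\,(1-1/p)\,e\,(d-1-e).
$$
In particular, a nonempty three-divisible set of cusps has at least
$3e(d-1-e)$ elements, where $e=[d/3]$. This number is attained if
$d\not\equiv2$ {\rm mod} $3$.}

\medskip
The idea of the proof of Theorem~1 is that a hypersurface is extremal for
Castelnuovo's bound, so that a large cover of it has too few sections
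unless it is branched at many points. For finite covers the argument is
close to the one of Harris [12] for the geometric genus, with Kneser's
theorem for products of linear codes ([4], [18]) in place of the uniform
position principle. For infinite covers we count $L^2$ sections by Atiyah's
index theorem [1], as in the work of Gromov [11] and Koll\'ar [16]. We then
need a form of Kneser's theorem for the von Neumann dimension, which we
prove in (2.5) by using Gaussian random vectors as generic vectors.

\medskip
Sect.~1 reduces the problem to an estimate for the sections restricted to
the points lying over a general line. Sect.~2 contains the two product
inequalities, and is independent of the geometry. Theorem~1 is proved in
Sect.~3. In Sect.~4 we prove Theorems~2 and 3, and give examples.

\bigskip\bigskip
\centerline{\bf 1. Covers and $L^2$ sections}

\bigskip\noindent
{\bf 1.1.~Von Neumann dimension.}
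Let $G$ be a countable group. A Hilbert $G$-module $H$ has a dimension
$\dim_GH$, see [17], Ch.~1. It vanishes only for $H=0$, and equals
$\dim_{\bC}H/|G|$ if $G$ is finite. For a bounded equivariant operator $A$
defined on $H$, we have
$$
\dim_GH=\dim_G\Ker A+\dim_G\overline{\Im A}.
\leqno(1.1.1)
$$
We put $1/|G|=0$ if $G$ is infinite.

\medskip\noindent
{\bf 1.2.~Covers.}
Let $G$ be a quotient of $\pi_1(U)$, and $U_G\to U$ the corresponding
connected cover. The germ $(S,x)$ is $\bC^2/\pi_x$ with
$\pi_x\subset SL_2(\bC)$. Each component of the preimage of the punctured
germ is a punctured germ of $\bC^2/K_x$, where $K_x=\Ker(\pi_x\to G)$.
We say that the cover is branched at $x$ if $K_x\ne\pi_x$, and set
$$
\delta(S,G)=\sum_{K_x\ne\pi_x}\delta_x\le\delta(S).
$$
Filling in the punctures and taking the minimal resolution, we get a
complex manifold $X$ over $S$. The group $G$ acts on it properly and
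cocompactly, and freely on $U_G$. Let $L$ be the pull-back of $\cO_S(1)$.
The singularities that were resolved are rational double points. So the
canonical bundle of $X$ is equivariantly isomorphic to $L^{d-4}$.

Let $C\subset U$ be a general plane section of $S$, and $\tC\subset X$ its
preimage. The morphism $\pi_1(C)\to\pi_1(U)$ is surjective by the Lefschetz
theorem for smooth quasi-projective varieties ([10], Part~II, 1.2). Hence
$\tC$ is connected.

\medskip\noindent
{\bf 1.3.~Sections.}
Choose invariant Hermitian metrics. Let $H_a(X)$ and $H_a$ be the Hilbert
$G$-modules of $L^2$ holomorphic sections of $L^a$ on $X$ and on $\tC$
respectively. They have finite $G$-dimension. We will use the following
consequences of cocompactness, the mean value inequality and the maximum
principle. An $L^2$ holomorphic section is bounded and tends to 0 at
infinity. Restriction to $\tC$, or to the preimage of a finite subset of
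$C$, is a bounded operator for the $L^2$ norms. If an $L^2$ section is
divisible by the pull-back of a linear form, then the quotient is $L^2$.

For $a<0$ we have $H_a=0$. Indeed, for the Fubini--Study metric the
logarithm of the norm of a nonzero section would be strictly subharmonic
at a point where it is maximal. Varying $C$, we get also $H_a(X)=0$ for
$a<0$. Set
$$
\phi(a)=\dim_GH_a-\dim_GH_{a-1}.
$$
The kernel of the restriction $H_k(X)\to H_k$ is isomorphic to
$H_{k-1}(X)$. So (1.1.1) gives
$$
\dim_GH_{d-2}(X)\le\sum_{k=0}^{d-2}\dim_GH_k
=\sum_{a=0}^{d-2}(d-1-a)\,\phi(a).
\leqno(1.3.1)
$$

\medskip\noindent
{\bf 1.4.~Proposition.} {\it With the above notation, we have}
$$
\frac{\delta(S,G)}{12}\ge\sum_{a=0}^{d-2}(d-1-a)\bigl(a+1-\phi(a)\bigr).
\leqno(1.4.1)
$$

\medskip\noindent
{\it Proof.}
Let $\chi_G(k)$ be the alternating sum of the $G$-dimensions of the spaces
of $L^2$ harmonic $(0,q)$-forms on $X$ with values in $L^k$. By the $L^2$
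index theorem for proper cocompact actions ([1] in the free case, [22] in
general), it is the integral of ${\rm ch}(L^k)\,{\rm td}(X)$ over a
fundamental domain. Thus
$$
\chi_G(k)=\frac{dk(k-d+4)}{2}+\frac{d(d-4)^2+e_G}{12},
$$
where $e_G$ is the integral of $c_2(X)$. This is the Euler number of the
orbifold $X/G$ by the Gauss--Bonnet theorem [20]. If $E_x$ is a connected
component of the fiber of $X$ over $x$, its stabilizer is $\pi_x/K_x$, and
hence
$$
e_G=e(U)+\sum_{x\in\Sing S}e(E_x)/|\pi_x/K_x|.
$$
The term of $x$ is $\mu_x+1$ if the cover is not branched at $x$. In any
case it is at least $1/|\pi_x|$, since $E_x$ is a point or a tree of
rational curves. Comparing with the same formula for $G=1$, we get
$$
\chi_G(k)\ge\chi(\cO_S(k))-\delta(S,G)/12.
$$
Take $k=d-2$. By Serre duality the term of $\chi_G(d-2)$ with $q=2$ is
$\dim_GH_{-2}(X)=0$. Therefore $\chi_G(d-2)\le\dim_GH_{d-2}(X)$. The
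assertion follows from (1.3.1) and
$$
\chi(\cO_S(d-2))=\binom{d+1}{3}=\sum_{a=0}^{d-2}(d-1-a)(a+1).
\leqno(1.4.2)
$$

\medskip\noindent
{\bf 1.5.~Restriction to a line.}
Choose general coordinates $x_0,x_1,x_2$ on the plane of $C$. Set
$t=x_1/x_0$, $z=x_2/x_0$, and let $F(t,z)=0$ be the equation of $C$. Each
fiber of $t:C\to\bP^1$ contains at most one ramification point, which is
simple, and $\infty$ is not a branch point. Let $T\subset\bC$ be the
complement of the branch points.

For $t\in T$, let $(t,z_1),\dots,(t,z_d)$ be the points of $C$ over $t$,
and $\Gamma$ their preimage in $\tC$. This is a free $G$-set with $d$
orbits, which we call {\it sheets}. We trivialize $L$ on $\Gamma$ by $x_0$.
Let $V_a\subset\ell^2(\Gamma)$ be the closure of the image of $H_a$. The
kernel of $H_a\to V_a$ is $(x_1-tx_0)H_{a-1}$, so that
$$
\dim_GV_a=\phi(a).
\leqno(1.5.1)
$$
For subspaces $V,W$ of $\ell^2(\Gamma)$, we denote by $VW$ the linear span
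of the pointwise products. We have $V_aV_b\subset V_{a+b}$.

Consider on $\ell^2(\Gamma)$ the bounded invariant bilinear form
$$
\langle u,v\rangle=\sum_{\gamma\in\Gamma}u(\gamma)v(\gamma)/F_z(\gamma),
\quad\hbox{where}\quad F_z=\partial F/\partial z.
$$
The annihilator $V_c^{\circ}$ of $V_c$ for this form has $G$-dimension
$d-\phi(c)$. We have
$$
V_a\subset V_c^{\circ}\quad\hbox{if}\quad a+c\le d-2.
\leqno(1.5.2)
$$
Indeed, for $u\in H_a$ and $v\in H_c$, the product $uv$ is integrable. The
sum of its $G$-translates is a section of $\cO_C(a+c)$, and is given by a
polynomial $Q(t,z)$ of degree $\le d-2$. Then
$\langle u,v\rangle=\sum_iQ(t,z_i)/F_z(t,z_i)=0$ by Lagrange interpolation.

\medskip
Let $M$ be the monodromy group of $\tC$ over $T$. It acts on $\Gamma$ and
commutes with $G$. It is transitive, because $\tC$ is connected. Since
$\tC\to C$ is unramified, a simple loop around a branch point acts by an
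involution which exchanges two sheets and fixes each point of the other
sheets. We call these involutions {\it swaps}. They generate $M$.

\medskip\noindent
{\bf 1.6.~Lemma.} {\it We can identify $\Gamma$ with
$G\times\{1,\dots,d\}$, with $G$ acting on the left, so that $M$ contains
the following permutations\,{\rm :}

\smallskip\noindent
{\rm (i)} all permutations of the second factor\,{\rm ;}

\smallskip\noindent
{\rm (ii)} for each $g\in G$, a permutation which is the right
multiplication by $g$ on the first sheet, preserves the second sheet, and
is the identity on the others\,{\rm ;}

\smallskip\noindent
{\rm (iii)} for each $g\in[G,G]$, the permutation which is the right
multiplication by $g$ on the first sheet and the identity on the others.}

\medskip\noindent
{\it Proof.}
By transitivity there are $d-1$ swaps whose pairs of sheets form a tree. We
use them to identify the sheets with each other, and this gives (i). Any
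swap has the form $(h,i)\leftrightarrow(hg,j)$ for some $i,j$ and some
$g\in G$, called its label. If $G'$ is the subgroup generated by the
labels, then $G'\times\{1,\dots,d\}$ is stable by $M$. So $G'=G$. Composing
a swap with a transposition and conjugating by (i), we get (ii) when $g$ is
a label, and hence for every $g$. By (i) the same holds with the third
sheet in place of the second. Commutators of elements of these two kinds
act only on the first sheet, and give (iii).

\medskip\noindent
{\bf 1.7.~General lines.}
Let $H$ be one of the linear systems $H_a$, $H_aH_b$, or, if $G$ is finite
cyclic, an eigenspace of $G$ in $H_a$. For a finite subset
$A\subset\Gamma$, let $r(A)$ be the rank of the evaluation map
$H\to\bC^A$. When we follow $A$ over the universal cover of $T$, this rank
takes its maximal value outside a discrete set. There are countably many
pairs $(H,A)$. Hence for $t$ outside a countable subset of $T$ we have
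$$
r(mA)=r(gA)=r(A)\quad(m\in M,\ g\in G)
\leqno(1.7.1)
$$
for all $H$ and $A$. We call such $t$ {\it general}, and assume from now on
that $t$ is general.

\bigskip\bigskip
\centerline{\bf 2. Products of subspaces}

\bigskip\noindent
We begin with a special case of Kneser's theorem for codes, see [18] and
[4]. We give a proof by the classical argument on linear families of maps
of maximal rank, since it is the model for (2.5). We write $\one_P$ for the
characteristic function of $P$, and say that $P$ {\it splits} a space of
functions $Z$ if $\one_PZ\subset Z$.

\medskip\noindent
{\bf 2.1.~Lemma.} {\it Let $\Gamma$ be a finite set, and $V,W$ be subspaces
of $\bC^{\Gamma}$ containing the constants. If no nonempty proper subset of
$\Gamma$ splits $VW$, then}
$$
\dim VW\ge\dim V+\dim W-1.
$$

\medskip\noindent
{\it Proof.}
For $(v,w)\in V\times W$, define $A_{v,w}:V\oplus W\to VW$ by
$$
A_{v,w}(\alpha,\beta)=\alpha w-\beta v.
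$$
Let $O$ be the dense Zariski-open set where $v,w$ have no zeros and
$A_{v,w}$ has maximal rank. The images of the $A_{v,w}$ for $(v,w)\in O$
span $VW$. For each $P$, the condition that $P$ splits the image is closed
in $O$. So we can choose $(v,w)\in O$ such that no nonempty proper subset
splits $N:=\Im A_{v,w}=Vw+Wv$.

An element of the kernel has the form $(xv,xw)$ with $x\in\bC^{\Gamma}$.
Since the rank is maximal, every $A_{v',w'}$ sends the kernel into $N$.
Thus $xvW+xwV\subset N$, that is, $xN\subset N$. The level sets of $x$ then
split $N$, and $x$ is constant. Hence $\dim N=\dim V+\dim W-1$.

\medskip\noindent
{\bf 2.2.~Random operators.}
Let $G$ be a countable group, and $\Gamma$ a free $G$-set with finitely
many orbits, represented by $\gamma_1,\dots,\gamma_d$. Assume that $G$ acts
on a standard probability space $\Omega$ preserving the measure. A {\it
random operator} is an essentially bounded measurable family $A(\omega)$ of
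operators on $\ell^2(\Gamma)$ with $A(g\omega)=gA(\omega)g^{-1}$. These
form a matrix algebra over the crossed product of $L^{\infty}(\Omega)$ by
$G$. This is a von Neumann algebra with the finite faithful normal trace
$$
{\rm tr}\,A=\sum_{i=1}^d\int_{\Omega}A(\omega)_{\gamma_i,\gamma_i}\,d\omega.
$$
We use the same notions for direct sums of copies of $\ell^2(\Gamma)$. A
{\it random subspace} is the image of a random orthogonal projection, and
its dimension is the trace of this projection. For a subspace independent
of $\omega$, this is $\dim_G$. Formula (1.1.1) holds for random operators,
and we set $\rk A=\dim\overline{\Im A}$.

\medskip\noindent
{\bf 2.3.~Lemma.} {\it Let $A,B$ be random operators between two random
subspaces. If $\rk(A+sB)\le\rk A$ for every $s>0$, then
$B(\Ker A)\subset\overline{\Im A}$ almost surely.}

\medskip\noindent
{\it Proof.}
The rank is lower semicontinuous for the norm. Indeed, any operator close
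enough to a given $A'$ is injective on the spectral subspace of $|A'|$ for
$[\varepsilon,\infty)$, and the dimension of this subspace tends to
$\rk A'$ as $\varepsilon\to0$. Let $\Pi$ be the projection onto $\Ker A$.
Then
$$
(A+sB)(1-\Pi+s^{-1}\Pi)=A+B\Pi+sB(1-\Pi)
$$
tends to $A+B\Pi$ as $s\to0$. Hence $\rk(A+B\Pi)\le\rk A$. The image of
$A+B\Pi$ is $\Im A+B(\Ker A)$, and the assertion follows since the trace is
faithful.

\medskip\noindent
{\bf 2.4.~Gaussian vectors.}
Write $(y,y')=\sum_{\gamma}y(\gamma)y'(\gamma)$, and let $V^{\perp}$ denote
the annihilator of $V$ in $\ell^2(\Gamma)$ for this {\it bilinear} form.
Let $V\subset\ell^2(\Gamma)$ be a closed invariant subspace with
orthonormal basis $(v_n)$. Its {\it Gaussian vector} is the random function
$v=\sum_n\xi_nv_n$, where the $\xi_n$ are independent standard complex
Gaussian variables. The series converges almost surely at each point. The
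law of $v$ on $\bC^{\Gamma}$ depends only on $V$, and hence is
$G$-invariant. The variance of $v(\gamma)$ is at most 1, and is positive
unless all the elements of $V$ vanish at $\gamma$. Consequently:

\begin{itemize}
\item[(a)] For a fixed $y\in\ell^2(\Gamma)$, we have
$yv\in\ell^2(\Gamma)$ almost surely.
\item[(b)] For a fixed $y\in\ell^1(\Gamma)$, the sum $(y,v)$ converges
absolutely almost surely. It is a centered Gaussian variable of variance
$\sum_n|(y,v_n)|^2$. So it vanishes almost surely if and only if
$y\in V^{\perp}$.
\end{itemize}

\medskip\noindent
{\bf 2.5.~Proposition.} {\it Let $V,W,Z$ be closed invariant subspaces of
$\ell^2(\Gamma)$ with $VW\subset Z$. Assume that neither $V$ nor $W$ has a
common zero in $\Gamma$, and that $Z$ contains no nonzero function with
finite support. Then}
$$
\dim_GZ\ge\dim_GV+\dim_GW.
$$

\medskip
For $\Gamma=G=\bZ$, this corresponds by Fourier transform to the classical
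inequality for the measure of a sumset in the circle, see [15].

\medskip\noindent
{\it Proof.}
Let $v,v'$ be Gaussian vectors of $V$, and $w,w'$ Gaussian vectors of $W$,
all four being independent. We take $\Omega=(\bC^{\Gamma})^4$ with their
joint law. Almost surely they have no zeros. Set
$\rho=(1+|v|+|w|+|v'|+|w'|)^{-1}$, and define random operators
$A,B:V\oplus W\to\ell^2(\Gamma)$ by
$$
A(\alpha,\beta)=\rho\,(\alpha w-\beta v),\qquad
B(\alpha,\beta)=\rho\,(\alpha w'-\beta v').
$$
The kernel $K$ of $A$ depends only on $(v,w)$.

Choose a dense sequence $(y_n)$ in $Z^{\perp}$. For a fixed $\alpha\in V$,
we have $y_n\alpha\in W^{\perp}$, since $VW\subset Z$. So by (2.4)(a),(b),
almost surely $\alpha w\in\ell^2(\Gamma)$ and $(y_n,\alpha w)=0$ for all
$n$, that is, $\alpha w\in Z$. The same holds with the roles of $V$ and $W$
exchanged. Using countable dense subsets of $V$ and $W$, we get almost
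surely
$$
\Im A\subset\overline{\rho Z},\qquad y_nw\in V^{\perp},\quad
y_nv\in W^{\perp}\quad\hbox{for all}\ n.
\leqno(2.5.1)
$$
In particular $\rk A\le\dim_GZ$. By (1.1.1) it is now enough to show that
$\dim K=0$.

The kernel of $A+sB$ is obtained from $K$ by replacing $(v,w)$ with
$(v+sv',w+sw')/\sqrt{1+s^2}$, which has the same law. Hence
$\rk(A+sB)=\rk A$, and Lemma~(2.3) gives almost surely
$$
B(K)\subset\overline{\Im A}.
\leqno(2.5.2)
$$

Assume $\dim K>0$. Let $\Gamma_{\varepsilon}$ be the random set where
$|v|<\varepsilon$. The dimension of $\ell^2(\Gamma_{\varepsilon})$ tends to
0 with $\varepsilon$. So, for $\varepsilon$ small, the restriction of the
first component $K\to\ell^2(\Gamma_{\varepsilon})$ has a nonzero kernel
with positive probability. For a nonzero $(\alpha,\beta)$ in this kernel,
$$
x:=\alpha/v=\beta/w
$$
is a nonzero element of $\ell^2(\Gamma)$. By Fubini's theorem we may fix
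$(v,w)$ without zeros and such an element $(\alpha,\beta)$, so that (2.5.1)
and (2.5.2) hold for almost every $(v',w')$.

Let $E$ be the Hilbert space of functions $y$ on $\Gamma$ with
$(1+|v|+|w|)\,y\in\ell^2(\Gamma)$. Consider its closed subspace
$$
Y=\{y\in E\mid yw\in V^{\perp},\ yv\in W^{\perp}\}.
$$
It contains the $y_n$ by (2.5.1). We claim that
$$
xY\subset Y.
\leqno(2.5.3)
$$
Fix $y\in Y$. For almost every $(v',w')$, the function $y/\rho$ belongs to
$\ell^2(\Gamma)$ by (2.4)(a). It annihilates $\Im A$ by the definition of
$Y$. By (2.5.2) it annihilates $B(\alpha,\beta)$, that is,
$$
(y\alpha,w')-(y\beta,v')=0.
$$
Since $v',w'$ are independent and $y\alpha,y\beta\in\ell^1(\Gamma)$,
(2.4)(b) implies $y\alpha\in W^{\perp}$ and $y\beta\in V^{\perp}$. As
$y\alpha=(xy)v$ and $y\beta=(xy)w$, this proves (2.5.3).

Multiplication by $x$ is a compact diagonal operator on $E$. Let $P$ be
the level set of a nonzero value of $x$. It is finite and nonempty, and
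multiplication by $\one_P$ is the corresponding Riesz projection. The
complement of the spectrum is connected, so the resolvents preserve $Y$.
Hence $P$ splits $Y$. In particular $\one_Py_nw\in V^{\perp}$, which means
that
$$
(y_n,\one_Pw\,u)=0\quad\hbox{for all $n$ and all $u\in V$}.
$$
Thus $\one_Pw\,u\in Z$. This function has finite support, and it is nonzero
for some $u\in V$. This contradicts the hypothesis on $Z$.

\bigskip\bigskip
\centerline{\bf 3. Proof of Theorem~1}

\bigskip\noindent
We return to the notation of Sect.~1. For infinite quotients $G$ we will
use the following condition:

\begin{itemize}
\item[($A$)] There is an infinite subgroup $G_0\subset[G,G]$ such that
every $g\ne1$ in $G$ has infinitely many conjugates under $G_0$.
\end{itemize}

\medskip\noindent
{\bf 3.1.~Lemma.} {\it A finitely generated infinite group $\pi$ has finite
quotients of arbitrarily large order, or has a quotient satisfying $(A)$.}

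\medskip\noindent
{\it Proof.}
Assume the finite quotients have bounded order. Then $\pi$ has a smallest
subgroup of finite index $\pi_0$. It is normal, infinite and finitely
generated, and has no proper subgroup of finite index. In particular it is
perfect. Let $N$ be the centralizer of $\pi_0$ in $\pi$. Set $G=\pi/N$, and
let $G_0$ be the image of $\pi_0$. This is a nontrivial perfect group
without proper subgroups of finite index, and hence is infinite.

If the class of $g\in\pi$ has finitely many conjugates under $G_0$, it
therefore centralizes $G_0$. Then $h\mapsto ghg^{-1}h^{-1}$ is a
homomorphism from $\pi_0$ to its center. It is trivial since $\pi_0$ is
perfect. So $g\in N$, and $(A)$ holds.

\medskip\noindent
{\bf 3.2.~Lemma.} {\it Assume $(A)$, and $V_c\ne0$. Then $V_c^{\circ}$
contains no nonzero function with finite support. In particular, $V_c$ has
no common zero in $\Gamma$.}

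\medskip\noindent
{\it Proof.}
Say that a finite set $A\subset\Gamma\setminus\{\gamma\}$ {\it determines}
$\gamma$ if every element of $V_c$ vanishing on $A$ vanishes at $\gamma$.
This means $r(A\cup\{\gamma\})=r(A)$ for the system $H_c$. By (1.7.1) the
relation is invariant under $M$ and $G$. If the assertion fails, some point
is determined by a finite set. By transitivity we may assume that this
point is $\gamma=(1,1)$ in the notation of Lemma~(1.6). Let $A$ determine
it.

For $h\in G_0$, compose the left multiplication by $h$ on $\Gamma$ with the
right multiplication by $h^{-1}$ on the first sheet. By (1.6)(iii) this
defines an action of $G_0$ which preserves the relation and fixes $\gamma$.
By $(A)$ all its other orbits are infinite. For a finite set $A'$, the
elements $h$ with $hA\cap A'\ne\emptyset$ for this action thus form a
finite union of cosets of subgroups of infinite index. Such a union is not
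the whole group by B.~H.~Neumann's lemma [19]. Hence there is an infinite
sequence of pairwise disjoint sets of the same cardinality, each
determining $\gamma$. By transitivity this holds for every point of
$\Gamma$.

Let $\Gamma'\subset\Gamma$ be the random subset containing each point
independently with probability $\varepsilon>0$. Almost surely every point
is determined by a subset of $\Gamma'$, and the restriction
$V_c\to\ell^2(\Gamma')$ is injective. By (2.2) we get
$\dim_GV_c\le\varepsilon d$. Since $\varepsilon$ is arbitrary, $V_c=0$,
which is a contradiction.

\medskip\noindent
{\bf 3.3.~Proposition.} {\it Assume $G$ is finite or satisfies $(A)$. For
integers $a,b,c\ge0$ with $a+b+c=d-2$, we have}
$$
\phi(a)+\phi(b)+\phi(c)\le d+1/|G|.
\leqno(3.3.1)
$$

\medskip\noindent
{\it Proof.}
By (1.5.2) we have $V_aV_b\subset V_c^{\circ}$, and
$\dim_GV_c^{\circ}=d-\phi(c)$.

Assume first $(A)$. If one of $V_a,V_b,V_c$ vanishes, the assertion follows
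from (1.5.2) applied to the other two. Otherwise Lemma~(3.2) shows that
Proposition~(2.5) applies to $V_a$, $V_b$ and $Z=V_c^{\circ}$. This gives
(3.3.1).

Assume now $G$ is finite. By symmetry we may assume $c\ge1$. The spaces
$V_a,V_b$ contain the constants. By Lemma~(2.1) it is enough to show that
no nonempty proper subset splits $V_aV_b$. The minimal nonempty splitting
subsets form a partition of $\Gamma$. It is preserved by $M$, since $P$ is
splitting if and only if $r(P)+r(\Gamma\setminus P)=r(\Gamma)$ for the
system $H_aH_b$.

Let $P$ belong to this partition, and $n_i$ be the number of its points on
the $i$-th sheet. We have $\one_P\in V_aV_b\subset V_c^{\circ}$, and
$1,z\in V_c$. So
$$
\sum_{i=1}^dn_i/F_z(t,z_i)=\sum_{i=1}^dn_iz_i/F_z(t,z_i)=0.
$$
As the $z_i$ are distinct, at least three of the $n_i$ are nonzero. Every
swap therefore fixes a point of $P$, and hence preserves $P$. Since $M$ is
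transitive, we get $P=\Gamma$.

\medskip\noindent
{\bf 3.4.~Proof of Theorem~1.}
Let $G$ be as in Proposition~(3.3). There are $\binom d2$ triples $(a,b,c)$
with sum $d-2$, and each value $a$ occurs $d-1-a$ times in each position.
Adding the inequalities (3.3.1), we get
$$
\sum_{a=0}^{d-2}(d-1-a)\,\phi(a)\le\frac13\binom d2\bigl(d+1/|G|\bigr).
$$
On the other hand $\binom{d+1}3=\frac13\binom d2(d+1)$. So (1.4.1) and
(1.4.2) imply
$$
\delta(S)\ge2d(d-1)\bigl(1-1/|G|\bigr).
\leqno(3.4.1)
$$
The group $\pi_1(U)$ is finitely generated. If it is infinite, then
Lemma~(3.1) and (3.4.1) give $\delta(S)\ge2d(d-1)$. If it is finite, we
apply (3.4.1) to $G=\pi_1(U)$. This proves Theorem~1.

\bigskip\bigskip
\centerline{\bf 4. Proofs of Theorems~2 and 3}

\bigskip\noindent
{\bf 4.1.~Cyclic covers.}
Let $G$ be cyclic of prime order $p$. For a character $\chi$ of $G$, let
$V_a^{\chi}\subset V_a$ consist of the functions with
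$u(g\gamma)=\chi(g)u(\gamma)$, and set
$k_{\chi}(a)=\dim_{\bC}V_a^{\chi}$. If $\eta_{\chi}$ is the corresponding
line bundle of degree 0 on $C$, then
$$
k_{\chi}(a)=h^0(\eta_{\chi}(a))-h^0(\eta_{\chi}(a-1)).
$$
This is independent of $t$. It is nondecreasing in $a$, since
$V_a^{\chi}\subset V_{a+1}^{\chi}$. For $\chi=1$ and $0\le a<d$, the space
$V_a^{\chi}$ consists of the polynomials in $z$ of degree $\le a$.

Let $k=k_{\chi}(a)\ge1$. By (1.6)(i) and (1.7.1), the rank of the
restriction of $V_a^{\chi}$ to $j$ sheets depends only on $j$. So it is
$\min(j,k)$. Hence for each set $I$ of $k-1$ sheets there is
$v_I\in V_a^{\chi}$, unique up to a scalar, whose zeros are exactly the
points of these sheets. It follows that
$$
\sum_{j=1}^m\bigl(k_{\chi_j}(a)-1\bigr)\le ma
\leqno(4.1.1)
$$
whenever $\chi_1\cdots\chi_m=1$, all the $k_{\chi_j}(a)$ are positive, and
$ma\le d-2$. Indeed, otherwise we could choose sets $I_j$ whose union has
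more than $ma$ and fewer than $d$ elements. The product of the $v_{I_j}$
would be a nonzero polynomial of degree $\le ma$ with more than $ma$ roots.

\medskip
The next lemma excludes the case of equality. It is similar to
Castelnuovo's lemma on rational normal curves, and to the analogue of
Vosper's theorem in [18].

\medskip\noindent
{\bf 4.2.~Lemma.} {\it If $\chi\ne1$ and $0\le pa\le d-3$, then
$k_{\chi}(a)\le a$.}

\medskip\noindent
{\it Proof.}
The case $a=0$ is clear, since $\tC$ is connected. Assume $a\ge1$ and
$k_{\chi}(a)>a$. Then $k_{\chi}(a)=a+1$ by (4.1.1) with $m=p$. Choose
points $\gamma_1,\gamma_3$ on the first and third sheets. For a set $I$ of
$a$ indices different from $1,3$, put
$$
\lambda_I=\frac{v_I(\gamma_1)}{v_I(\gamma_3)}\,
\prod_{i\in I}\frac{z_3-z_i}{z_1-z_i}.
$$
If $I_1,\dots,I_p$ are disjoint, the product of the $v_{I_j}$ is a
polynomial of degree $\le pa$ whose roots are the $z_i$ with
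$i\in\bigcup_jI_j$. Hence
$$
\lambda_{I_1}\cdots\lambda_{I_p}=1.
$$
As $pa+1\le d-2$, any two sets differing in one element can be completed by
the same $I_2,\dots,I_p$. So $\lambda_I$ is independent of $I$, and
$\lambda_I^p=1$.

Expressing $v_I$ by minors, we see that $\lambda_I$ extends to a
meromorphic function on the universal cover of $T$. The above argument
applies to every general $t$, so this function is constant. Continue it
along a loop which gives the element of (1.6)(ii) for some $g\ne1$. Each
$z_i$ returns to itself, and so does $v_I$ up to a scalar. The point
$\gamma_3$ is fixed, while $\gamma_1$ is replaced by $g\gamma_1$. Thus
$\lambda_I$ is multiplied by $\chi(g)\ne1$, which is a contradiction.

\medskip\noindent
{\bf 4.3.~Lemma.} {\it Assume $p=3$, $\chi\ne1$, and $2a<d-2\le3a$. Then}
$$
k_{\chi}(a)+k_{\chi^{-1}}(a)\le2a+2.
$$

\medskip\noindent
{\it Proof.}
If both terms are positive, this is (4.1.1) with $m=2$. So we may assume
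$k_{\chi^{-1}}(a)=0$, and hence $h^0(\eta_{\chi}^{-1}(a))=0$. Set
$b=d-3-a\ge a$. Since $\omega_C=\cO_C(d-3)$, the Riemann--Roch theorem
gives
$$
(d-2-2a)\,k_{\chi}(a)\le\sum_{j=a}^bk_{\chi}(j)\le h^0(\eta_{\chi}(b))
=d(d-3-2a)/2.
$$
Therefore $k_{\chi}(a)<d/2$, and $d/2\le2a+2$ because $3a\ge d-2$.

\medskip\noindent
{\bf 4.4.~Proof of Theorem~3.}
For $0\le a\le d-2$, set
$$
\theta(a)=\sum_{\chi\ne1}\bigl(k_{\chi}(a)-a-1\bigr),
$$
so that $\phi(a)=a+1+\theta(a)/p$. The form of (1.5) gives a perfect
pairing between the $d$-dimensional eigenspaces of $\chi$ and $\chi^{-1}$
in $\ell^2(\Gamma)$. So (1.5.2) implies
$k_{\chi}(a)+k_{\chi^{-1}}(d-2-a)\le d$, and hence
$$
\theta(a)+\theta(d-2-a)\le0.
$$
Grouping the terms for $a$ and $d-2-a$ in (1.4.1), we obtain
$$
\frac{p}{12}\sum_{x\in\Sigma}\delta_x\ge
-\sum_{0\le2a<d-2}(d-2-2a)\,\theta(a).
$$
For $a<e$ we have $\theta(a)\le-(p-1)$ by Lemma~(4.2). If $p=2$, there are
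no other terms. If $p=3$, the other terms satisfy $\theta(a)\le0$ by
Lemma~(4.3). The right-hand side is thus at least
$$
(p-1)\sum_{a=0}^{e-1}(d-2-2a)=(p-1)\,e\,(d-1-e).
$$
This proves the inequality. A three-divisible set of cusps is by definition
the branch set of a cyclic triple cover. So its bound follows from
$\delta_x=8/3$. The cases of equality are given in (4.6)(ii),(iii).

\medskip\noindent
{\bf 4.5.~Proof of Theorem~2.}
Assume $\delta(S)<6\,[(d-1)^2/4]$. Then $\delta(S)<\frac32d(d-1)$, and
Theorem~1 gives $|\pi_1(U)|\le3$.

For $p=2$ we have $e=[(d-1)/2]$, and the bound of Theorem~3 is
$6\,[(d-1)^2/4]$. For $p=3$ we have $e=[d/3]$, and
$\frac14\le e/(d-1)\le\frac12$ for all $d\ge3$. The bound of Theorem~3 is
then $8e(d-1-e)\ge\frac32(d-1)^2$. So the order is neither 2 nor 3, and $U$
is simply connected.

Examples (4.6)(i),(ii) give for each $d$ a surface with exactly
$4\,[(d-1)^2/4]$ nodes and a connected double cover of $U$. For these
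surfaces $|\pi_1(U)|\le3$ as above, so that $\pi_1(U)=\bZ/2\bZ$. This
finishes the proof of Theorem~2, and hence of Corollary~1.

\medskip\noindent
{\bf 4.6.~Examples.}
The following constructions are of a classical type, compare [2], [6], [9].
The letters $q,g,u,v$ denote general forms in $x_0,\dots,x_3$, with
$\deg g=d-2$. In each case Bertini's theorem reduces the search for
singular points to the curves on which the two or three terms of $f$ all
vanish. The covers are unramified over $U$, because the divisor of the
function whose root is taken is divisible by the order of the root. They
are connected, because they are so near suitable singular points.

\smallskip
(i) Let $d$ be even, $\deg q=2$, $\deg u=d/2$, and
$$
f=qg-u^2.
$$
The singularities are the $d(d-2)$ nodes $q=g=u=0$. The square root of
$q/x_0^2$ defines a double cover branched at all of them.

\smallskip
(ii) Let $d=pe+1$ with $p=2$ or 3, $\deg u=\deg v=e$, and
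$$
f=x_0u^p+x_1v^p+x_0x_1g.
$$
The surface is smooth along the line $x_0=x_1=0$. It has $pe^2$ singular
points $x_0=v=u^p+x_1g=0$, and as many with $x_1=0$. All are of type
$A_{p-1}$, and the $p$-th root of $x_0/x_1$ defines a cover branched at all
of them. This gives $(d-1)^2$ nodes for $p=2$, and $6e^2=3e(d-1-e)$ cusps
for $p=3$.

\smallskip
(iii) Let $d=ne$ with $n\ge3$, $\deg u=e$, and
$$
f=x_0x_1g-u^n.
$$
The singularities are the $e(2d-3)$ points where $u$ and two of $x_0,x_1,g$
vanish. They are of type $A_{n-1}$. The $n$-th root of $x_0/x_1$ defines a
cyclic cover of degree $n$, branched at all of them. For $n=3$ we get
$3e(d-1-e)$ cusps. For $n=d$ we have
$$
\delta(S)=(2d-3)(d-1/d)<2d(d-1),
$$
and Theorem~1 gives $|\pi_1(U)|\le2d^2/(d+3)<2d$. Since $\bZ/d\bZ$ is a
quotient, we conclude that $\pi_1(U)=\bZ/d\bZ$. The ratio of the two sides
of (3.4.1) tends to 1 as $d\to\infty$, so the coefficient 2 there cannot be
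increased.

\medskip\noindent
{\bf 4.7.~Remarks.}
(i) Let $Y\subset\bP^n$ be a normal hypersurface of degree $d\ge3$ with
$n\ge4$. Assume its section $S$ by a general $\bP^3$ has only rational
double points. This holds, for example, if $Y$ has canonical singularities.
By [10], Part~II, 1.2, the smooth parts of $Y$ and $S$ have the same
fundamental group. So Theorem~1 and the criterion of Theorem~2 hold for
$Y$, with $\delta(S)$ replaced by $\sum_Z\delta_Z\deg Z$. Here $Z$ runs
over the components of $\Sing Y$ of codimension 2 in $Y$, and $\delta_Z$ is
the invariant of the transversal singularity.

\smallskip
(ii) The bound $2d(d-1)$ for finiteness is optimal for $d=4$, because a
Kummer quartic has $\delta(S)=24$. We do not know the optimal bound for
finiteness when $d\ge5$. Singularities other than rational double points
are not covered by our results.

\begin{thebibliography}{22}

\bibitem{1} M.~F.~Atiyah, Elliptic operators, discrete groups and von
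Neumann algebras, Ast\'erisque 32--33 (1976), 43--72.

\bibitem{2} W.~Barth and S.~Rams, Equations of low-degree projective
surfaces with three-divisible sets of cusps, Math. Z. 249 (2005), 283--295.

\bibitem{3} A.~Beauville, Sur le nombre maximum de points doubles d'une
surface dans $\bP^3$ ($\mu(5)=31$), Journ\'ees de g\'eom\'etrie
alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem{4} V.~Beck and C.~Lecouvey, Additive combinatorics methods in
associative algebras, Confluentes Math. 9 (2017), 3--27.

\bibitem{5} F.~Campana, Orbifoldes \`a premi\`ere classe de Chern nulle,
The Fano Conference, Torino, 2004, 339--351.

\bibitem{6} F.~Catanese, Babbage's conjecture, contact of surfaces,
symmetric determinantal varieties and applications, Invent. Math. 63
(1981), 433--465.

\bibitem{7} F.~Catanese, J.~Keum and K.~Oguiso, Some remarks on the
universal cover of an open K3 surface, Math. Ann. 325 (2003), 279--286.

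\bibitem{8} A.~Dimca, On the topology of some quasi-projective surfaces,
arXiv:1504.07125.

\bibitem{9} S.~Endra\ss, Minimal even sets of nodes, J. Reine Angew. Math.
503 (1998), 87--108.

\bibitem{10} M.~Goresky and R.~MacPherson, Stratified Morse theory,
Springer, 1988.

\bibitem{11} M.~Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory,
J. Differential Geom. 33 (1991), 263--292.

\bibitem{12} J.~Harris, A bound on the geometric genus of projective
varieties, Ann. Scuola Norm. Sup. Pisa (4) 8 (1981), 35--68.

\bibitem{13} D.~B.~Jaffe and D.~Ruberman, A sextic surface cannot have 66
nodes, J. Algebraic Geom. 6 (1997), 151--168.

\bibitem{14} J.~Keum and D.-Q.~Zhang, Fundamental groups of open K3
surfaces, Enriques surfaces and Fano 3-folds, J. Pure Appl. Algebra 170
(2002), 67--91.

\bibitem{15} M.~Kneser, Summenmengen in lokalkompakten abelschen Gruppen,
Math. Z. 66 (1956), 88--110.

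\bibitem{16} J.~Koll\'ar, Shafarevich maps and automorphic forms,
Princeton Univ. Press, 1995.

\bibitem{17} W.~L\"uck, $L^2$-invariants: theory and applications to
geometry and $K$-theory, Springer, 2002.

\bibitem{18} D.~Mirandola and G.~Z\'emor, Critical pairs for the product
Singleton bound, IEEE Trans. Inform. Theory 61 (2015), 4928--4937.

\bibitem{19} B.~H.~Neumann, Groups covered by permutable subsets,
J. London Math. Soc. 29 (1954), 236--248.

\bibitem{20} I.~Satake, The Gauss--Bonnet theorem for $V$-manifolds,
J. Math. Soc. Japan 9 (1957), 464--492.

\bibitem{21} I.~Shimada and D.-Q.~Zhang, Classification of extremal
elliptic K3 surfaces and fundamental groups of open K3 surfaces, Nagoya
Math. J. 161 (2001), 23--54.

\bibitem{22} H.~Wang, $L^2$-index formula for proper cocompact group
actions, J. Noncommut. Geom. 8 (2014), 393--432.

\end{thebibliography}
\end{document}
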